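\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title[Super vector spaces detect equivariant primes]{A short proof that super vector spaces detect equivariant primes}
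\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden proved that the equivariant radicals and primes of a twisted commutative algebra are detected by ordinary radicals and primes, once the algebra is evaluated on a super vector space. We give a short proof. It rests on the fact that a Young diagram with more than $m^2$ boxes has a row or column with more than $m$ boxes, applied once for each argument of a multilinear element. The proof treats one element at a time in an arbitrary algebra, and gives a better bound on the exponent of nilpotence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{twisted commutative algebra} (tca) is a commutative algebra $A$ in the category of polynomial functors over $\bQ$. Its value on $\bQ^{\infty}$ is a commutative ring with an action of $\GL_{\infty}$, but the spectrum of this ring can miss most of the equivariant ideal theory. Snowden \cite{Sn} discovered that the value of $A$ on the super vector space $\bV=\bQ^{\infty|\infty}$ has enough points to see all the equivariant primes. In this paper, we give a simpler proof of his theorems.

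\subsection{Equivariant commutative algebra}

We follow the terminology of \cite{Sn}. A \emph{subrepresentation} of $A$ is a polynomial subfunctor, and the product $WW'$ of two of these is the image of $W \otimes W' \to A$.
\begin{itemize}
\item A subrepresentation that is an ideal is called a \emph{$\GL$-ideal}.
\item A proper $\GL$-ideal $\fp$ is \emph{$\GL$-prime} if, whenever it contains a product $WW'$, it contains one of the factors.
\item For a $\GL$-ideal $I$, we write $\rad_{\GL} I$ for the sum of the subrepresentations having a power inside $I$. We call $I$ \emph{$\GL$-radical} if $\rad_{\GL} I=I$.
\item The space $\Spec_{\GL}(A)$ has the $\GL$-primes as its points. Its closed sets are the sets $\{\fp \mid \fp \supset I\}$.
\end{itemize}
The following example, from \cite{Sn}, shows why odd vectors are needed.

\begin{example}
Let $A(V)$ be the even degree part of the exterior algebra on $V$. The ideal $A_+$ is not in $\rad_{\GL}(0)$, and yet $A_+(\bQ^{\infty})$ consists of nilpotents. On the other hand, if $u$ and $v$ are non-zero odd vectors then $u \wedge v$ is not nilpotent.
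\end{example}

\subsection{The key idea}

Think of a multilinear element $a$ of degree $d$ as a function of $d$ vectors. Its $n$th power is a function of $dn$ vectors, which we arrange in an array with $n$ rows and $d$ columns. Filling a column with copies of one even vector amounts to symmetrizing that column, and filling it with copies of one odd vector amounts to antisymmetrizing it. So if the values of $a$ are nilpotent, then some power of $a$ vanishes after each column is symmetrized or antisymmetrized, whichever choices are made. Our observation is this:

\begin{quote}
\itshape These operators can be removed one column at a time, and each removal roughly squares the exponent.
\end{quote}

\noindent
The reason is that commutativity makes the annihilator in a single column a \emph{two-sided} ideal of $\bQ[\fS_n]$. For large $n$, no proper two-sided ideal contains both a given symmetrizer and a given antisymmetrizer.

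\subsection{Main results}

We prove Theorems A--D of \cite{Sn} in their original generality. Let $A$ be any tca and let $I$ and $J$ be $\GL$-ideals. Write $I^{\sharp}$ for the ordinary radical of the ideal $I(\bV)$ of $A(\bV)$.

\begin{maintheorem} \label{thmA}
The containments $\rad_{\GL} I \subset \rad_{\GL} J$ and $I^{\sharp} \subset J^{\sharp}$ are equivalent.
\end{maintheorem}

This is the central statement. We obtain it from an explicit test for nilpotence of a single element (Theorem~\ref{thm:key}).

\begin{maintheorem} \label{thmB}
Primality of $I^{\sharp}$ is equivalent to $\GL$-primality of $\rad_{\GL} I$.
\end{maintheorem}

For the last two theorems, suppose that $A_0$ is noetherian and that $A$ is generated over $A_0$ by a subrepresentation of finite length.

\begin{maintheorem} \label{thmC}
The minimal $\GL$-primes of $A$ are finite in number, and $\fp \mapsto \fp^{\sharp}$ is a bijection from them to the minimal primes of $A(\bV)$.
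\end{maintheorem}

\begin{maintheorem} \label{thmD}
The space $\Spec_{\GL}(A)$ is noetherian.
\end{maintheorem}

Our proofs of Theorems~\ref{thmA} and~\ref{thmB} use only Schur--Weyl duality, Young symmetrizers, and elementary ring theory. Theorem~\ref{thmD} contains Draisma's noetherianity theorem in characteristic~0. As in \cite{Sn}, we take that theorem as an input for Theorems~\ref{thmC} and~\ref{thmD}.

\subsection{An example}

In \S \ref{s:ex} we look at quotients of $\Sym(V \otimes V)$. They show that our bound on the exponent of nilpotence is optimal in degree two.

\subsection{Connection to other work}

The only earlier proof of Theorem~\ref{thmA} that we know is the one in \cite{Sn}. It passes to a finitely generated subalgebra and inducts on the degree of its generators, using the shift $V \mapsto A(\bQ \oplus V)$ and two auxiliary subalgebras. It then bounds the width of the partitions that occur by a weight argument, and concludes from the non-vanishing of Schur functors on a purely odd space. None of these steps appears here. In \cite{Sn}, one direction of Theorem~\ref{thmB} is a computation in the enveloping algebra of $\mathfrak{gl}_{\infty|\infty}$, and the other goes through Draisma's theorem. We need neither.

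Laudone and Snowden \cite{LS} axiomatize Theorems~\ref{thmA} and~\ref{thmB} and extend them to algebraic representations of several Lie superalgebras, which we do not consider. The easy direction of our proof of Theorem~\ref{thmB}, and our deduction of Theorem~\ref{thmC}, are close to formal arguments in their paper. The role of elements with disjoint supports (Lemma~\ref{lem:disjoint}) is familiar from \cite[\S 8]{SS} and \cite[\S 2]{Sn}.

Lemma~\ref{lem:unit} is classical. It is a finite form of the fact that $\bQ[\fS_{\infty}]$ has just two maximal ideals \cite{FL}, and Deligne uses the same dichotomy between rows and columns in his theorem on tensor categories \cite[\S 2]{De}. Encoding symmetrized identities by even and odd variables is standard in the theory of polynomial identities \cite{Ke}. The repeated squaring resembles de Bruijn's extension of the Erd\H{o}s--Szekeres theorem; see \cite{Kr}. Our contribution is the column-by-column argument of \S \ref{s:key}.

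\subsection{Outline}

Notation and two elementary lemmas are in \S \ref{s:bg}. The nilpotence test is proved in \S \ref{s:key}, and Theorems A--D follow in \S \ref{s:main}. The example occupies \S \ref{s:ex}.

\section{Background} \label{s:bg}

\subsection{Multilinear elements}

We use Schur--Weyl duality in the following form (see \cite[Ch.~I, App.~A]{Ma} or \cite{SS}). The formula
\[
F(V)=\bigoplus_{n \ge 0} (F_n \otimes V^{\otimes n})_{\fS_n}
\]
identifies polynomial functors $F$ with sequences $(F_n)$ of representations of the symmetric groups, and identifies the tensor product with the induction product. The same formula defines $F(V)$ for a super vector space $V$; here $F_n$ is even, and $\fS_n$ acts on $V^{\otimes n}$ by the sign rule. The functor $F \mapsto F(V)$ is exact.

A tca $A$ thus amounts to a graded associative unital $\bQ$-algebra $\bigoplus_n A_n$, with an action of $\fS_n$ on $A_n$, such that for $a \in A_m$ and $b \in A_n$:
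\begin{itemize}
\item[(T1)] $(\sigma a)(\tau b)=(\sigma \times \tau)(ab)$ for all $\sigma \in \fS_m$ and $\tau \in \fS_n$;
\item[(T2)] $ba$ is obtained from $ab$ by moving the first $m$ positions past the last $n$.
\end{itemize}
We call the elements of $A_n$ \emph{multilinear elements} of degree $n$. For $a \in A_n$ and $t \in V^{\otimes n}$, let $a[t] \in A(V)$ be the class of $a \otimes t$. These classes span $A(V)$, and they multiply by the rule
\[
a[t] \cdot b[u]=(ab)[t \otimes u].
\]

Subrepresentations of $A$ correspond to graded subspaces of $\bigoplus_n A_n$ stable under the symmetric groups, and we use the same letter for both. Let $\langle a \rangle$ be the subrepresentation generated by a multilinear element $a$. Every subrepresentation is a sum of these, and $\langle a \rangle \langle b \rangle=\langle ab \rangle$ by (T1). The definitions in the introduction therefore read as follows.
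\begin{itemize}
\item[(P)] A proper $\GL$-ideal $\fp$ is $\GL$-prime if and only if $ab \in \fp$ implies $a \in \fp$ or $b \in \fp$, for multilinear $a$ and $b$.
\item[(R)] $\rad_{\GL} I$ is spanned by the multilinear elements that have a power in $I$.
\end{itemize}
In particular, $\GL$-primes are $\GL$-radical.

The ring $A(V)$ is supercommutative. The ideal generated by its odd elements consists of nilpotents, and the quotient by this ideal is commutative. Radicals and primes of $A(V)$ are those of this quotient, and so have their usual properties.

\subsection{Words}

Fix a basis of $V$ consisting of even and odd vectors, and call its members \emph{letters}. A \emph{word} is a tensor product of letters. For a word $w$ of length $n$, let $H_w \subset \fS_n$ be the group of permutations that only exchange positions carrying the same letter. It is a product of symmetric groups, one for each letter. It acts on $w$ by a character $\chi_w$, namely the product of the sign characters of the factors belonging to odd letters. Put
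\[
p_w=\frac{1}{|H_w|} \sum_{h \in H_w} \chi_w(h)\, h \in \bQ[\fS_n].
\]

\begin{lemma} \label{lem:word}
For $a \in A_n$, we have $a[w]=0$ if and only if $p_w a=0$.
\end{lemma}

\begin{proof}
For $h \in H_w$ we have $(ha)[w]=a[h^{-1}w]=\chi_w(h)\, a[w]$, and so $a[w]=(p_w a)[w]$. Conversely, if $a[w]=0$ then $\sum_{\sigma \in \fS_n} \sigma a \otimes \sigma w=0$ in $A_n \otimes V^{\otimes n}$. The coefficient of the basis vector $w$ in this sum is $|H_w|\, p_w a$.
\end{proof}

\subsection{Symmetrizers}

Let $s_k^+$ and $s_k^-$ be the central idempotents of $\bQ[\fS_k]$ for the trivial and sign characters. For $k \le n$ we regard $\fS_k$ as a subgroup of $\fS_n$; then $s_n^{\pm} s_k^{\pm}=s_n^{\pm}$.

\begin{lemma} \label{lem:unit}
If $n>m^2$, then $s_{m+1}^+$ and $s_{m+1}^-$ generate $\bQ[\fS_n]$ as a two-sided ideal.
\end{lemma}

\begin{proof}
A Young diagram with $n$ boxes has a row or a column with at least $m+1$ boxes. Its Young symmetrizer is therefore a multiple of a conjugate of $s_{m+1}^+$ or $s_{m+1}^-$, and lies in the ideal. Every irreducible representation of $\fS_n$ is acted on non-trivially by some Young symmetrizer \cite[Theorem~4.3]{FH}. So the quotient by the ideal has no simple modules, and is zero.
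\end{proof}

\subsection{Draisma's theorem}

The next result is used only for Theorems~\ref{thmC} and~\ref{thmD}. Over a field it is due to Draisma \cite{Dr}. In general it is a case of \cite[Theorem~2]{BDD}, where it is phrased in terms of the closed subsets that the ideals define.

\begin{theorem} \label{thm:draisma}
Let $R$ be a noetherian $\bQ$-algebra and $P$ a polynomial functor of finite length. The radical ideals of $R \otimes \Sym(P(\bQ^{\infty}))$ that are stable under all linear endomorphisms of $\bQ^{\infty}$ satisfy the ascending chain condition.
\end{theorem}

\section{The key result} \label{s:key}

Let $e_1^+, e_2^+, \ldots$ be the even letters of $\bV$, and $e_1^-, e_2^-, \ldots$ the odd ones. For $\eps \in \{+,-\}^d$, put $w_{\eps}=e_1^{\eps_1} \otimes \cdots \otimes e_d^{\eps_d}$.

\begin{theorem} \label{thm:key}
Let $A$ be a tca and let $a \in A_d$. If $a[w_{\eps}]^{m+1}=0$ for all $\eps \in \{+,-\}^d$, then $a^{N+1}=0$, where $N=m^{2^d}$.
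\end{theorem}

\begin{proof}
Arrange the $dn$ positions of $a^n \in A_{dn}$ in an $n \times d$ array, with one row for each factor. Let $\iota_j \colon \bQ[\fS_n] \to \bQ[\fS_{dn}]$ be the action on the $j$th column. For a sequence of signs $\eps$ of length $j \le d$, put $\pi_n^{\eps}=\iota_1(s_n^{\eps_1}) \cdots \iota_j(s_n^{\eps_j})$. Consider the statement
\[
S(j,n) \colon \qquad \pi_n^{\eps} a^n=0 \quad \text{for all $\eps \in \{+,-\}^j$.}
\]
The word $w_{\eps}^{\otimes n}$ has the letter $e_j^{\eps_j}$ throughout its $j$th column, so its projector is $\pi_n^{\eps}$. By Lemma~\ref{lem:word}, the hypothesis is $S(d,m+1)$. The conclusion is $S(0,N+1)$. It thus suffices to show that $S(j,m+1)$ implies $S(j-1,m^2+1)$, for all $m$ and all $1 \le j \le d$.

Assume $S(j,k)$ with $k=m+1$, and let $n=m^2+1 \ge k$. Fix $\eps \in \{+,-\}^{j-1}$ and put
\[
y=\pi_n^{\eps} a^n, \qquad \fa=\{ x \in \bQ[\fS_n] \mid \iota_j(x)\, y=0 \}.
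\]
Clearly $\fa$ is a left ideal. For $\sigma \in \fS_n$, the permutation $\rho=\iota_1(\sigma) \cdots \iota_d(\sigma)$ permutes the rows, so it fixes $a^n$ by (T1) and (T2). It commutes with $\pi_n^{\eps}$ because the $s_n^{\pm}$ are central, so it fixes $y$. Hence $\iota_j(\sigma x \sigma^{-1})\, y=\rho\, \iota_j(x)\, y$. Thus $\fa$ is stable under conjugation, and so is a two-sided ideal.

Since $s_n^{\pm}=s_n^{\pm} s_k^{\pm}$ and $a^n=a^k \cdot a^{n-k}$, we have
\[
\iota_j(s_k^{\pm})\, y=\pi_n^{\eps} \big( (\pi_k^{(\eps,\pm)} a^k) \cdot a^{n-k} \big)=0
\]
by (T1) and $S(j,k)$. So $\fa$ contains $s_k^+$ and $s_k^-$. Lemma~\ref{lem:unit} gives $1 \in \fa$, that is, $y=0$.
\end{proof}

We record the form in which the nilpotence theorem appears in \cite[\S 3]{Sn}.

\begin{corollary}
Let $E \subset A$ be a subrepresentation of finite length such that $E(\bQ^{r|s})$ consists of nilpotents for all $r$ and $s$. Then some power of $E$ vanishes. In particular, if $A$ is finitely generated and the ideals $A_+(\bQ^{r|s})$ consist of nilpotents, then $A_+$ is nilpotent.
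\end{corollary}

\begin{proof}
Write $E=\langle a_1 \rangle+\cdots+\langle a_g \rangle$. By the theorem there are $N_i$ with $\langle a_i \rangle^{N_i+1}=0$, and then $E^n=0$ for $n>N_1+\cdots+N_g$. For the last statement, take $E$ to generate the ideal $A_+$.
\end{proof}

\begin{remark} \label{rmk:bound}
For $d \ge 1$ one may take $N=m^{2^{d-1}}$, because $S(d,k)$ implies $S(d-1,k)$. Indeed, let $y=\pi_k^{\eps} a^k$ with $\eps$ of length $d-1$. Row permutations fix $y$, and the first $d-1$ columns act on it by characters. So the last column also acts on it by a character, and $y=\iota_d(s_k^{\delta})\, y=\pi_k^{(\eps,\delta)} a^k=0$ for a suitable sign $\delta$. For comparison, the estimate in \cite[\S 3]{Sn} for generators of degree $d$ grows at least like the $(d!)$th power of the given exponent.
\end{remark}

\section{The main theorems} \label{s:main}

Throughout this section $A$ is a tca, and $I$ and $J$ are $\GL$-ideals.

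\begin{proposition} \label{prop:rad}
For $a \in A_d$, the following are equivalent:
\begin{enumerate}
\item $a \in \rad_{\GL} I$.
\item $a[t] \in I^{\sharp}$ for all $t \in \bV^{\otimes d}$.
\item Some power of $a$ lies in $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $a[t]^n=a^n[t^{\otimes n}]$, (c) implies (b). Condition (b) is linear in $a$, so (a) implies (b) by (R). Theorem~\ref{thm:key}, applied to $A/I$, shows that (b) implies (c). Finally, (c) implies (a) by (R).
\end{proof}

It follows that $\rad_{\GL} I$ is a $\GL$-radical $\GL$-ideal, and that $(\rad_{\GL} I)^{\sharp}=I^{\sharp}$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $\rad_{\GL} I \subset \rad_{\GL} J$, then applying $\sharp$ gives $I^{\sharp} \subset J^{\sharp}$. The converse is immediate from the equivalence of (a) and (b).
\end{proof}

For Theorem~\ref{thmB} we need a lemma. Let $i_0,i_1 \colon \bV \to \bV \oplus \bV$ be the two inclusions. We use the same symbol for an even linear map and for the ring homomorphism it induces on values of $A$.

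\begin{lemma} \label{lem:disjoint}
Suppose that $(0)$ is $\GL$-prime. If $x,y \in A(\bV)$ are non-zero, then so is $i_0(x)\, i_1(y)$.
\end{lemma}

\begin{proof}
Grade $A(\bV \oplus \bV)$ by \emph{weight}, the weight of a word being its multiset of letters. Words of equal weight agree up to a permutation and a sign, so an element of a single weight has the form $a[w]$. The elements $i_0(x)$ and $i_1(y)$ are non-zero since $i_0$ and $i_1$ are split. Choose non-zero weight components $a[w]$ and $b[w']$ of them.

The elements $i_0(x)$ and $i_1(y)$ involve disjoint sets of letters. Hence $(ab)[w \otimes w']$ is a weight component of their product, and $H_{w \otimes w'}=H_w \times H_{w'}$. Thus $p_{w \otimes w'}(ab)=(p_w a)(p_{w'} b)$. This is non-zero by Lemma~\ref{lem:word} and (P), and so $(ab)[w \otimes w'] \ne 0$ by Lemma~\ref{lem:word} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
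Suppose $I^{\sharp}$ is prime. By Proposition~\ref{prop:rad}, $\rad_{\GL} I$ is proper, and for multilinear $a,b \notin \rad_{\GL} I$ there are $t$ and $u$ with $a[t], b[u] \notin I^{\sharp}$. Then $(ab)[t \otimes u] \notin I^{\sharp}$, and so $ab \notin \rad_{\GL} I$. Thus $\rad_{\GL} I$ is $\GL$-prime.

For the converse, pass to $A/\rad_{\GL} I$. So $(0)$ is $\GL$-prime, and in particular $A(\bV) \ne 0$. Given non-nilpotent $x,y \in A(\bV)$, we must show that $xy$ is not nilpotent. We may discard their odd parts. Lemma~\ref{lem:disjoint}, applied to $x^n$ and $y^n$ for all $n$, shows that $i_0(x)\, i_1(y)$ is not nilpotent. It therefore lies outside some prime $\fq$ of $A(\bV \oplus \bV)$.

For $c \in \bQ$, let $i_c \colon \bV \to \bV \oplus \bV$ be the linear map $(1-c)i_0+c\, i_1$. Modulo $\fq$, the elements $i_c(x)$ and $i_c(y)$ are polynomials in $c$ with coefficients in a domain. The first is non-zero at $c=0$ and the second at $c=1$, so both are non-zero at some $c \in \bQ$. Then $i_c(xy) \notin \fq$, and so $xy$ is not nilpotent.
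\end{proof}

From now on, $A_0$ is noetherian and $A$ is generated over $A_0$ by a subrepresentation $E$ of finite length.

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $P(U)$ be the even part of $E(\bQ^{1|1} \otimes U)$. This is a quotient of a finite sum of tensor powers of $U$, so $P$ is a polynomial functor of finite length. Identify $\bV$ with $\bQ^{1|1} \otimes \bQ^{\infty}$. Since odd elements are nilpotent, the map
\[
A_0 \otimes \Sym(P(\bQ^{\infty})) \to A(\bV)/(0)^{\sharp}
\]
is surjective. Each $I^{\sharp}$ pulls back to a radical ideal stable under the endomorphisms of $\bQ^{\infty}$. By Theorem~\ref{thm:draisma}, the ideals $I^{\sharp}$ satisfy the ascending chain condition. By Theorem~\ref{thmA}, so do the $\GL$-radical ideals. A closed subset of $\Spec_{\GL}(A)$ is cut out by the intersection of its members, which is $\GL$-radical. So descending chains of closed subsets stabilize.
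\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We first show that every $\GL$-radical ideal is a finite intersection of $\GL$-primes. If not, the chain condition just proved gives a maximal counterexample $I$. It is proper and not $\GL$-prime, so there are $\GL$-ideals $J$ and $K$, strictly containing $I$, with $JK \subset I$. Proposition~\ref{prop:rad}(c) gives $I=\rad_{\GL} J \cap \rad_{\GL} K$. By maximality both terms are finite intersections of $\GL$-primes, a contradiction.

Write $\rad_{\GL}(0)=\fp_1 \cap \cdots \cap \fp_n$ with the $\fp_i$ pairwise incomparable $\GL$-primes. Every $\GL$-prime contains $\fp_1 \cdots \fp_n$, and hence some $\fp_i$. So the $\fp_i$ are exactly the minimal $\GL$-primes. Likewise $\fp_1(\bV) \cdots \fp_n(\bV) \subset (0)^{\sharp}$, so every prime of $A(\bV)$ contains some $\fp_i^{\sharp}$. The $\fp_i^{\sharp}$ are prime by Theorem~\ref{thmB} and pairwise incomparable by Theorem~\ref{thmA}. They are therefore exactly the minimal primes of $A(\bV)$.
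\end{proof}

\section{An example} \label{s:ex}

Let $B(V)=\Sym(V \otimes V)$, the free tca on one multilinear element $a$ of degree two. The Cauchy formula gives
\[
\Sym(V \otimes W)=\bigoplus_{\lambda} \bS_{\lambda}(V) \otimes \bS_{\lambda}(W).
\]
By Pieri's rule, multiplication by $V \otimes W$ carries the summand for $\lambda$ into summands for partitions containing $\lambda$. Fix $m \ge 1$ and set $W=V$. The summands for which $\lambda$ does not fit in an $m \times m$ square then form a $\GL$-ideal of $B$. Let $A$ be the quotient.

\begin{proposition}
In $A$ we have $a[w_{\eps}]^{m+1}=0$ for all $\eps$, but $a^{m^2} \ne 0$.
\end{proposition}

\begin{proof}
The $(m+1)$st power of $a[w_{++}]$ lies in the summand for a single row of length $m+1$, as no other Schur functor of that degree is non-zero on an even line. In the same way, the $(m+1)$st power of $a[w_{--}]$ lies in the summand for a single column of length $m+1$. Both summands vanish in $A$. The elements $a[w_{+-}]$ and $a[w_{-+}]$ are odd, and so square to zero. Finally, the summand for the $m \times m$ square survives, so $A_{2m^2} \ne 0$, and this representation is generated by $a^{m^2}$.
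\end{proof}

Thus the bound in Remark~\ref{rmk:bound} is attained for $d=2$. We do not know whether it is attained for larger $d$.

\end{document}
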